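\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title{Optimal recurrence for three polynomials and the exact exponent for four-point patterns}
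\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the triples of distinct nonconstant integer polynomials for which, in every ergodic system,
\[
\mu(A\cap T^{-g_1(n)}A\cap T^{-g_2(n)}A\cap T^{-g_3(n)}A)>\mu(A)^4-\epsilon
\]
holds for infinitely many integers $n$, and those for which it holds for infinitely many primes $n$. This confirms a conjecture of Frantzikinakis. For $\{n,2n,n^2\}$ we show that no power of $\mu(A)$ is a valid lower bound, which answers a question of Donoso, Le, Moreira and Sun. For a linear four-point pattern that is not a parallelogram, we show that the best exponent of $\mu(A)$ is exactly $(3-\rho)/(1-\rho)$, where $\rho$ is the growth exponent of sets of integers avoiding an associated linear equation. The best exponent is always at least $5$, and it exceeds any given number for almost all patterns.
\end{abstract}

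\maketitle

\section{Introduction}

\subsection{Historical background}
All measure preserving systems $(X,\mathcal B,\mu,T)$ in this paper are invertible. Bergelson, Host and Kra \cite{BHK} extended Khintchine's recurrence theorem by proving that, for an ergodic system, $A\in\mathcal B$, $\epsilon>0$ and $k\le3$, the inequality
\[
\mu(A\cap T^{-n}A\cap\dots\cap T^{-kn}A)>\mu(A)^{k+1}-\epsilon
\]
holds for a \emph{syndetic} set of $n$, that is, a set with bounded gaps. For $k\geq4$ they showed, using a construction of Ruzsa, that no power of $\mu(A)$ can be put on the right. Frantzikinakis \cite{Fr} extended the case $k=3$ to all triples of polynomials without constant term, apart from some exceptional families. We describe these in a symmetric form.

\begin{definition}
Four distinct integers form a \emph{parallelogram} if they split into two pairs with equal sums. Let $g_1,g_2,g_3\in\Z[x]$ be distinct and nonconstant, and put $g_0=0$. The triple is
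\begin{itemize}
\item of \emph{linear type} if $g_i=a_iq$ for some $q\in\Z[x]$ and $a_0,\dots,a_3\in\Z$;
\item of \emph{quadratic type} if some ordering $h_0,\dots,h_3$ of $g_0,\dots,g_3$ satisfies
\[
h_1-h_0=bq,\qquad h_2-h_0=cq,\qquad h_3-h_0=kq^2+rq
\]
with $q\in\Q[x]$, $b,c,k,r\in\Z$ and $k\ne0$;
\item \emph{exceptional} if it is of quadratic type, or of linear type with $a_0,\dots,a_3$ not a parallelogram.
\end{itemize}
\end{definition}

Linear type corresponds to type $(e_1)$ of \cite{Fr}, and quadratic type to types $(e_2)$ and $(e_3)$. Frantzikinakis conjectured that optimal recurrence fails for the exceptional triples, and gave conditional counterexamples. Donoso, Le, Moreira and Sun \cite{DLMS} carried his positive results over to the shifted primes, and singled out $\{2n,3n,4n\}$ and $\{n,2n,n^2\}$ as undecided. For linear patterns, Sah, Sawhney and Zhao \cite{SSZ} later proved the finitary analogue of the conjecture. We settle all the exceptional cases, in a quantitatively stronger form.

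\subsection{Optimal recurrence along the primes}
A triple is \emph{intersective} if for every $d\in\N$ there is $r\in\Z$ such that $d$ divides $g_1(r)$, $g_2(r)$ and $g_3(r)$. It is \emph{$\mathbb P$-intersective} if $r$ can always be taken coprime to $d$. Let $p_n$ be the $n$-th prime, and write
\begin{equation}\label{eq:phi}
\phi(n)=\mu(A\cap T^{-g_1(n)}A\cap T^{-g_2(n)}A\cap T^{-g_3(n)}A).
\end{equation}

\begin{theorem}\label{thm:primes}
For distinct nonconstant $g_1,g_2,g_3\in\Z[x]$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every ergodic system, $A\in\mathcal B$ and $\epsilon>0$, the set $\{n\in\N\colon\phi(p_n)>\mu(A)^4-\epsilon\}$ has positive lower density.
\item[(b)] All the sets in \textup{(a)} are infinite.
\item[(c)] The triple is $\mathbb P$-intersective and not exceptional.
\end{enumerate}
The equivalence also holds with $n$ in place of $p_n$, ``is syndetic'' in place of ``has positive lower density'', and ``intersective'' in place of ``$\mathbb P$-intersective''.
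\end{theorem}

In \cite[Theorems 1.2 and 3.2]{DLMS}, (a) is proved for non-exceptional triples with a common root at $1$ or $-1$. Theorem~\ref{thm:primes} also covers, for instance, $\{f,2f,3f\}$ with $f=(x^2-13)(x^2-17)(x^2-221)$, which has no rational root. Our proof of (c)$\Rightarrow$(a) adapts the arguments of \cite{Fr,DLMS}. Along the integers, that implication was already known for parallelograms and for linearly independent triples; see \cite{AB}. The main new content is (b)$\Rightarrow$(c), which follows from the next two subsections.

\subsection{Optimal recurrence along $\{a_0n,a_1n,a_2n,a_3n\}$}
Let $\ba=(a_0,\dots,a_3)$ consist of distinct integers that do not form a parallelogram. The integers
\[
v_i=\frac{V}{\prod_{j\ne i}(a_i-a_j)},\qquad\text{where } V=\prod_{j<k}(a_k-a_j),
\]
satisfy $\sum v_i=\sum v_ia_i=\sum v_ia_i^2=0$. Let $r_\ba(N)$ be the largest size of a subset of $[N]=\{0,\dots,N-1\}$ in which the equation
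\begin{equation}\label{eq:main}
v_0x_0+v_1x_1+v_2x_2+v_3x_3=0
\end{equation}
has only constant solutions. Define
\[
\rho(\ba)=\limsup_{N\to\infty}\frac{\log r_\ba(N)}{\log N},\qquad
\ell(\ba)=\frac{3-\rho(\ba)}{1-\rho(\ba)},
\]
with $\ell(\ba)=\infty$ if $\rho(\ba)=1$. We show that $\ell(\ba)$ is the exact exponent of recurrence for $\ba$.

\begin{theorem}\label{thm:exponent}
Suppose that $\ba$ is not a parallelogram.
\begin{enumerate}
\item[(i)] If $\ell(\ba)<\infty$, then for every ergodic system, $A\in\mathcal B$ and $\epsilon>0$, the set
\[
\big\{n\in\N\colon\mu(T^{-a_0n}A\cap\dots\cap T^{-a_3n}A)>\mu(A)^{\ell(\ba)}-\epsilon\big\}
\]
is syndetic.
\item[(ii)] There is a totally ergodic system in which, for every $\ell<\ell(\ba)$ and every sufficiently small $\delta>0$, some set $A$ of measure $\delta$ satisfies
\[
\mu(T^{-a_0n}A\cap\dots\cap T^{-a_3n}A)\le\delta^{\ell}\qquad\text{for all }n\ne0.
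\]
\end{enumerate}
\end{theorem}

The link with \eqref{eq:main} was found in \cite{Fr} and developed in \cite[Theorems 1.8 and 1.9]{DLMS}. Those two theorems compare averages along Bohr sets with counts of solutions, with a loss in each direction. The conditional counterexample of \cite[Section 5.5]{Fr} needs $\rho(\ba)>2/3$, a threshold that Hametner and Solymosi \cite{HS} were recently unable to reach for $\ba=(0,2,3,4)$. Theorem~\ref{thm:exponent} lowers the threshold to $1/3$, and Ruzsa \cite{Ru} proved that $\rho(\ba)\geq1/2$. This gives the first part of the next result.

\begin{theorem}\label{thm:values}
If $\ba$ is not a parallelogram, then $\ell(\ba)\ge5$. Moreover, for every $\ell$ there is a nonzero polynomial $\Phi_\ell$ in four variables such that $\ell(\ba)>\ell$ whenever $\Phi_\ell(\ba)\ne0$. In particular, only $O_\ell(N^3)$ patterns $\ba\in[N]^4$ have $\ell(\ba)\le\ell$.
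\end{theorem}

\begin{example}
For $\ba=(0,2,3,4)$, equation \eqref{eq:main} is $x_0-6x_1+8x_2-3x_3=0$. It is shown in \cite{HS} that $\rho(\ba)\geq\log_73$, so $\ell(\ba)>5.59$. Hence there are an ergodic system and a set $A$ with $0<\mu(A)<1$ such that
\[
\mu(A\cap T^{-2n}A\cap T^{-3n}A\cap T^{-4n}A)\le\mu(A)^{5.59}\qquad\text{for all }n\neq0.
\]
\end{example}

The construction also works in the integers.

\begin{theorem}\label{thm:finite}
Suppose that $\ba$ is not a parallelogram and $\ell<\ell(\ba)$. For every sufficiently small $\delta>0$ and all large $N$, there is $E\subset[N]$ with $|E|\ge\delta N$ such that
\[
\big|\{x\colon x+a_0n,\dots,x+a_3n\in E\}\big|\le\delta^\ell N\qquad\text{for all }n\ne0.
\]
\end{theorem}

The bound in \cite[Theorem 1.6]{SSZ}, proved with computer assistance, is $(1-c)\delta^4N$. Theorems~\ref{thm:values} and \ref{thm:finite} improve it to $\delta^{5-o(1)}N$ for every non-parallelogram. In \cite[Theorem 1.7]{SSZ}, arbitrarily large exponents are obtained for specially chosen patterns; here they are obtained for almost all patterns.

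\begin{remark*}
We do not know whether $\ell(\ba)$ is ever finite. The assertion $\rho(\ba)=1$ is a case of Ruzsa's open problem on equations of genus one \cite{Ru}. By Theorem~\ref{thm:exponent}, deciding whether some power of $\mu(A)$ is a valid lower bound along $\ba$ is the same as deciding that case.
\end{remark*}

\subsection{Optimal recurrence along $\{n,2n,n^2\}$ and related families}
For triples of quadratic type, every exponent fails.

\begin{theorem}\label{thm:quadratic}
Let $\beta$ be irrational, and let $T(x,y)=(x+\beta,y+2x+\beta)$ act on $\T^2$ with Haar measure $\mu$. Let $b,c,k,r\in\Z$ with $bck(b-c)\ne0$. There is $\kappa>0$ such that, for every sufficiently small $\delta>0$, some set $A$ of measure $\delta$ satisfies
\[
\mu\big(A\cap T^{-bt}A\cap T^{-ct}A\cap T^{-(kt^2+rt)}A\big)\le\delta^{\kappa\log(1/\delta)}
\]
for every nonzero $t\in\Q$ for which $bt$, $ct$ and $kt^2+rt$ are integers.
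\end{theorem}

This system is totally ergodic. The case $\{n,2n,n^2\}$ answers negatively the question in \cite[Section 1.4]{DLMS}. It shows that the connectedness hypothesis of \cite[Proposition 1.12]{DLMS} cannot be removed, and that the two commuting transformations of \cite[Proposition 1.13]{DLMS} can be taken equal. The proof builds on Beker's construction of sets without skew corners \cite{Bek}.

Section~\ref{s3} proves Theorem~\ref{thm:primes}, assuming the other results. Section~\ref{s4} treats linear patterns, and Section~\ref{s5} proves Theorem~\ref{thm:quadratic}.

\section{Background}

We write $\|x\|$ for the distance from $x\in\T$ to $0$, and $e(x)=e^{2\pi ix}$. The symbol $|B|$ denotes cardinality for a finite set and Haar measure for a subset of a torus. The \emph{uniform averages} of a sequence are its averages over intervals whose lengths tend to infinity.

\subsection{Characteristic factors and limit formulas}
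In this subsection the system is ergodic.

\begin{theorem}[{\cite[Theorems B and C]{Fr}}]\label{thm:Fr}
\leavevmode
\begin{enumerate}
\item[(a)] Let $g_1,g_2,g_3\in\Z[x]$ be nonconstant, with nonconstant differences. Suppose that the triple $(g_i-g_i(0))_i$ is of neither linear nor quadratic type. For $f_i\in L^\infty(\mu)$, the $L^2$ limit of the uniform averages of $\prod_iT^{g_i(n)}f_i$ is unchanged when each $f_i$ is replaced by its conditional expectation on the Kronecker factor.
\item[(b)] If $a_0,\dots,a_3$ form a parallelogram, then $\mu(\bigcap_iT^{-a_in}A)>\mu(A)^4-\epsilon$ for a syndetic set of $n$, for every $A\in\mathcal B$ and $\epsilon>0$.
\end{enumerate}
\end{theorem}

By Host and Kra \cite{HK}, the system has a factor $Z_2$ that is an inverse limit of $2$-step nilsystems and has the following property. If $c_1,c_2,c_3\in\N$ are distinct, $f_i\in L^\infty(\mu)$, and $\E(f_i|Z_2)=0$ for some $i$, then for every $\xi\in\T$
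\begin{equation}\label{eq:HK}
\text{the uniform averages of } e(n\xi)\prod_{i=1}^3T^{c_in}f_i\text{ tend to $0$ in }L^2(\mu).
\end{equation}
The weight $e(n\xi)$ disappears in the first van der Corput step of the Host--Kra estimate; see also the proof of \cite[Proposition 2.3]{DLMS}.

An ergodic $2$-step nilsystem $(Y=G/\Gamma,\tau)$ can be presented so that $G_2=[G,G]$ is a central torus meeting $\Gamma$ trivially \cite[Section 4.1]{BHK}. Its Kronecker factor is a rotation by some $\theta$ on $Z=G/G_2\Gamma$. Let $\pi\colon Y\to Z$ be the projection. Ziegler's formula (\cite{Zi}, \cite[Theorem 5.4]{BHK}) implies that for $f\in C(Y)$, $W\in C(Z)$, distinct integers $a_i\geq 0$ and almost every $y=g\Gamma$, the uniform averages of $W(n\theta)\prod_if(\tau^{a_in}y)$ tend to
\begin{equation}\label{eq:Zi}
\int_YW\big(\pi(g_1\Gamma)\big)\int_{G_2}\prod_if\Big(gg_1^{a_i}g_2^{\binom{a_i}2}\Gamma\Big)\,dg_2\,d(g_1\Gamma).
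\end{equation}
The inner integral depends only on the coset $g_1\Gamma$. As in the proof of \cite[Proposition 2.2]{DLMS}, the weight is inserted by adding the factor $\chi(\pi(\tau^ny))$ for a character $\chi$ of $Z$, and then approximating $W$ uniformly.

\subsection{Correlation sequences along the primes}

\begin{theorem}[{\cite{Lei}, \cite[Theorem 1.1 and Corollary 1.4]{Le}}]\label{thm:Le}
Let $Q\in\Z[x]$ be nonconstant with positive leading coefficient.
\begin{enumerate}
\item[(a)] A sequence of the form \eqref{eq:phi} can be written as $\psi+\nu$, where $\psi$ is a nilsequence and the Ces\`aro averages of both $|\nu(n)|$ and $|\nu(Q(p_n))|$ tend to $0$. Here a nilsequence is a uniform limit of sequences $F(\tau^n1_Y)$, with $(Y,\tau)$ an ergodic nilsystem, $1_Y$ its base point and $F\in C(Y)$.
\item[(b)] Let $(Y,\tau)$ be an ergodic nilsystem with $d$ connected components $Y_j=\tau^jY_0$, $j\in\Z/d\Z$, where $1_Y\in Y_0$. For $F\in C(Y)$, the Ces\`aro averages of $F(\tau^{Q(p_n)}1_Y)$ tend to the mean of $\int_{Y_{Q(s)}}F$ over $s\in(\Z/d\Z)^\times$.
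\end{enumerate}
\end{theorem}

\subsection{Spheres and intervals}
We record Behrend's construction \cite{Beh} in the form that we need. Fix an integer $C\ge2$. A \emph{$C$-form} is a nonzero linear form $\sum w_ix_i$ with $w_i\in\Z$ and $\sum|w_i|\le C$. It is \emph{convex} if the $w_i$ are nonzero, sum to zero, and all but one have the same sign. By strict convexity, if a convex form vanishes at points of a Euclidean sphere, then these points coincide.

For $u\in[M]^d$ put $\bar u=\sum_{j=1}^du_j(CM)^{j-1}$. For $L\in\N$ and $x\in[L]$ put
\[
\lambda_L=\frac1{4C^2L},\qquad I_x=\Big[\frac x{2CL},\frac x{2CL}+\lambda_L\Big)\subset\T.
\]

\begin{lemma}\label{lem:Beh}
\leavevmode
\begin{enumerate}
\item[(a)] A $C$-form vanishes at $(\bar u_i)$ if and only if it vanishes at the vectors $(u_i)$.
\item[(b)] If $y_i\in I_{x_i}$ and a $C$-form satisfies $\|\sum w_iy_i\|\le C\lambda_L$, then $\sum w_ix_i=0$.
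\item[(c)] There is $K=K(C)$ such that for all large $L$ there is a set $S_L\subset[L]$, consisting of the numbers $\bar u$ for $u$ on a sphere in some $[M]^d$, for which $B_L=\bigcup_{x\in S_L}I_x$ has measure at least $e^{-K\sqrt{\log L}}$.
\item[(d)] If $y_i\in B_L$ and a convex $C$-form satisfies $\|\sum w_iy_i\|\le C\lambda_L$, then all the $y_i$ lie in the same interval $I_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because each coordinate of $\sum w_iu_i$ is less than $CM$ in absolute value. For (b), regard the $y_i$ as real numbers in $[0,1/(2C))$. Then $|\sum w_iy_i|<1/2$, so $|\sum w_iy_i|\le C\lambda_L$, and hence $|\sum w_ix_i|<2CL\cdot2C\lambda_L=1$. For (c), take $d=\lceil\sqrt{\log L}\rceil$ and $M=\lfloor L^{1/d}/C\rfloor$, and choose a sphere centered at $0$ containing at least $M^d/(dM^2)$ points of $[M]^d$. Part (d) follows from (b), (a) and strict convexity.
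\end{proof}

\section{Optimal recurrence along the primes}\label{s3}

By compactness, a triple is intersective exactly when it has a common root in the profinite integers $\widehat\Z$. It is $\mathbb P$-intersective exactly when this root can be taken to be a unit.

\subsection{Triples controlled by the Kronecker factor}

\begin{proposition}\label{prop:Kr}
Suppose that $g_1,g_2,g_3$ is intersective and of neither linear nor quadratic type. Then, in every ergodic system, $\{n\in\N\colon\phi(n)>\mu(A)^4-\epsilon\}$ is syndetic.
\end{proposition}

\begin{proof}
Let $z$ be a common $2$-adic root. A constant linear combination of the $g_i$ vanishes at $z$, so it is zero. In particular the differences $g_i-g_j$ are nonconstant, and $(g_i-g_i(0))_i$ is not of linear type. Suppose it were of quadratic type. Then for some ordering $h_i$ the differences $h_i-h_0$ would equal $bq$, $cq$, $kq^2+rq$ up to rational constants. Evaluating at $z$ shows that $q(z)\in\Q$ and that these differences are exactly
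\[
b\tilde q,\qquad c\tilde q,\qquad k\tilde q^2+(r+2kq(z))\tilde q,\qquad\text{where }\tilde q=q-q(z).
\]
After rescaling $\tilde q$ to clear denominators, this contradicts the hypothesis. So Theorem~\ref{thm:Fr}(a) applies.

Let $(Z,\theta)$ be the Kronecker factor, $f=\E(\one_A|Z)$ and $\tilde\phi(n)=\int f\prod_iT^{g_i(n)}f\,d\mu$. Given characters $\chi_i$ of $Z$, apply Theorem~\ref{thm:Fr}(a) to the functions $\chi_i\one_A$ and integrate against $\overline{\chi_1\chi_2\chi_3}\one_A$. This shows that the uniform averages of $(\phi(n)-\tilde\phi(n))\prod_i\chi_i(g_i(n)\theta)$ tend to $0$. By approximation, so do those of $(\phi-\tilde\phi)w$, where $w(n)=\prod_iW(g_i(n)\theta)$ and $W\in C(Z)$.

Choose $0\le W\le1$, equal to $1$ near $0$ and supported on the $t$ with $\|f(\cdot+t)-f\|_{L^1}<\epsilon/6$. Whenever $w(n)>0$,
\[
\tilde\phi(n)\ge\int f^4-\frac\epsilon2\ge\mu(A)^4-\frac\epsilon2.
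\]
If the conclusion failed, we would have $(\phi-\tilde\phi)w\le-\epsilon w/2$ on arbitrarily long intervals. It therefore suffices to show that $w(n)=1$ on a syndetic set.

For this we need $\|g_i(n)\xi\|$ to be small for finitely many given real numbers $\xi$. Write these numbers as integer combinations of $1/d,\beta_1,\dots,\beta_s$, with $1,\beta_1,\dots,\beta_s$ rationally independent. Choose $r$ with $d\mid g_i(r)$ for all $i$, and a basis $q_1,\dots,q_t$ of the group generated by the $g_i$. No nontrivial combination of the $q_i$ is constant. By Weyl's theorem, the sequence $(q_i(dn+r)\beta_j)_{i,j}$ is well distributed in $\T^{st}$, so it visits each neighborhood of $0$ along a syndetic set.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primes}}
The next lemma is the argument of \cite[Theorem 3.2]{DLMS}, run on a general connected component.

\begin{lemma}\label{lem:primes}
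Let $\phi$ be as in \eqref{eq:phi}, $Q$ as in Theorem~\ref{thm:Le}, $z\in\widehat\Z^\times$ and $c\in\R$. Suppose that for every $d$ the set $\{n\in\N\colon n\equiv Q(z)\pmod d,\ \phi(n)>c\}$ has positive upper density. Then $\{n\colon\phi(Q(p_n))>c-\epsilon\}$ has positive lower density for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Write $\phi=\psi+\nu$, and choose an ergodic nilsystem and a real $F\in C(Y)$ with $|\psi(n)-F(\tau^n1_Y)|<\epsilon/4$ for all $n$. Let $Y$ have $d$ components. There is $n\equiv Q(z)\pmod d$ with $\phi(n)>c$ and $|\nu(n)|<\epsilon/4$. Thus the continuous function $\max(F-c+\epsilon/2,0)$ has positive integral on $Y_{Q(z)}$. Applying Theorem~\ref{thm:Le}(b) to it, we find that $F(\tau^{Q(p_n)}1_Y)>c-\epsilon/2$ on a set of positive lower density. Now discard the set of density zero on which $|\nu(Q(p_n))|\ge\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
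Clearly (a) implies (b). Assume (b). The rotation on $\Z/d\Z$, with $A=\{0\}$ and $\epsilon<d^{-4}$, gives infinitely many primes that are common roots modulo $d$. So the triple is $\mathbb P$-intersective. Suppose it is exceptional. Then Theorem~\ref{thm:quadratic}, or Theorems~\ref{thm:exponent}(ii) and \ref{thm:values}, give an ergodic system and a set with $0<\mu(A)<1$ such that $\phi(n)\le\mu(A)^{9/2}$ whenever $q(n)\ne0$. This contradicts (b).

Assume (c), and let $z\in\widehat\Z^\times$ be a common root. Suppose first that the triple is not of linear type. Given $d$, pick an integer $r\equiv z\pmod d$. The triple $g_i(dx+r)$ has the common root $(z-r)/d\in\widehat\Z$ and is of neither linear nor quadratic type. Proposition~\ref{prop:Kr} then supplies the hypothesis of Lemma~\ref{lem:primes}, with $Q(x)=x$ and any $c<\mu(A)^4$. This gives (a).

Otherwise $g_i=a_iq$, where the $a_i$ form a parallelogram and we may take $q$ to have positive leading coefficient. Apply Lemma~\ref{lem:primes} to the sequence $\mu(\bigcap_iT^{-a_in}A)$, with $Q=q$. Since $q(z)=0$, its hypothesis follows from Theorem~\ref{thm:Fr}(b) for the parallelograms $(da_i)_i$.

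Along the integers, (b)$\Rightarrow$(c) is proved in the same way. For (c)$\Rightarrow$(a), the triples not of linear type are covered by Proposition~\ref{prop:Kr}. For parallelograms $g_i=a_iq$ with $q$ intersective, syndeticity is proved in \cite{AB}.
\end{proof}

\section{Optimal recurrence along $\{a_0n,a_1n,a_2n,a_3n\}$}\label{s4}

Throughout this section $\ba$ is not a parallelogram. For $\{i,j,k,l\}=\{0,1,2,3\}$, we have $v_i+v_j=0$ exactly when $(x-a_k)(x-a_l)$ takes the same value at $a_i$ and $a_j$, that is, when $a_i+a_j=a_k+a_l$. Hence
\begin{equation}\label{eq:genus}
\text{no nonempty proper subfamily of the $v_i$ has sum zero.}
\end{equation}

For measurable $f\colon\T^m\to[0,1]$ and $s\in\T^m$, define
\[
\Lambda_s(f)=\int_{\T^m}\int_{\T^m}\prod_{i=0}^3f(y+a_it+a_i^2s)\,dy\,dt,\qquad
\Lambda(f)=\int_{\T^m}\Lambda_s(f)\,ds.
\]
Both quantities are multiplicative under tensor products, and $\Lambda_s(f\circ M)=\Lambda_{Ms}(f)$ for every surjective endomorphism $M$ of $\T^m$. Let $H\subset\T^4$ be the unique $3$-dimensional subtorus on which \eqref{eq:main} holds. Then $\Lambda(f)$ is the integral of $\prod_if(y_i)$ over $H^m$. Any three of the coordinates $y_i$ are independent and uniformly distributed.

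Until Subsection~\ref{ss:values}, we use Lemma~\ref{lem:Beh} with a fixed $C$ that is at least $\sum|v_i|$ and at least $2\max|a_i-a_j|$. Then, for distinct $i,j,k$,
\begin{equation}\label{eq:three}
(a_j-a_k)x_i+(a_k-a_i)x_j+(a_i-a_j)x_k
\end{equation}
is a convex $C$-form that vanishes when $x_l=y+a_lt$ for all $l$.

\subsection{Solution-free sets and an inequality on tori}
The second half of the next proof is modeled on the sampling argument of Fox and Lov\'asz \cite{FL}. Sampling from a sphere removes the degenerate solutions.

\begin{proposition}\label{prop:torus}
Let $3<\ell<\infty$. The inequality $\Lambda(f)\ge(\int f)^\ell$ holds for all $m$ and all measurable $f\colon\T^m\to[0,1]$ if and only if $\ell\ge\ell(\ba)$.
\end{proposition}

\begin{proof}
The condition $\ell\ge\ell(\ba)$ means $\rho(\ba)\le1-2/(\ell-1)$.

Assume the inequality, and let $E\subset[N]$ be nonempty with only constant solutions of \eqref{eq:main}. Take $L=N$ and $B=\bigcup_{x\in E}I_x$. By Lemma~\ref{lem:Beh}(b), the coordinates of a point of $H\cap B^4$ lie in a single interval. So
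\[
(\lambda_N|E|)^\ell\le\Lambda(\one_B)\le\lambda_N^3|E|,
\]
which gives $|E|=O(N^{1-2/(\ell-1)})$.

Conversely, suppose that $f$ violates the inequality. Then $\alpha=\int f\in(0,1)$, and $\Lambda(f)\le\alpha^{\ell'}$ for some $\ell'>\ell$. For large $N$, let $b$ be the least integer with $\alpha^{b(\ell'-1)}\le1/(2N^2)$, and put $F=f^{\otimes b}$. Let $\Sigma\subset\Z^d$ be the spherical set corresponding to $S_N$, so that $N^{1-o(1)}\le|\Sigma|\le N$. Choose an affine map $\xi\colon\Z^d\to\T^{mb}$ according to Haar measure. Given $\xi$, keep each $u\in\Sigma$ independently with probability $F(\xi(u))$. The expected number of points kept is $\alpha^b|\Sigma|$.

Let $(u_i)$ be a nonconstant solution of \eqref{eq:main} in $\Sigma$. The $u_i$ are not collinear, since they would then take exactly two values, contrary to \eqref{eq:genus}. They are distinct, since a coincidence would turn \eqref{eq:main} into a relation of collinearity. Thus they span an affine plane. The homomorphism $\xi\mapsto(\xi(u_i))_i$ therefore has image $H^{mb}$, and the solution survives with probability $\Lambda(F)\le\alpha^{b\ell'}$.

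The expected number of surviving nonconstant solutions is at most $\alpha^{b\ell'}|\Sigma|^3\le\alpha^b|\Sigma|/2$. Deleting one point from each and using Lemma~\ref{lem:Beh}(a), we obtain
\[
r_\ba(N)\ge\tfrac12\alpha^b|\Sigma|\ge N^{1-2/(\ell'-1)-o(1)}.
\]
Hence $\rho(\ba)>1-2/(\ell-1)$.
\end{proof}

\subsection{Recurrence at the exponent $\ell(\ba)$}
Here we follow the proof of \cite[Theorem 1.8]{DLMS}, which uses Frantzikinakis's idea of averaging along Bohr sets.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(i)]
Put $\ell=\ell(\ba)$, which is at least $5$ by Lemma~\ref{lem:Ruzsa} below. We may assume $0=a_0<a_1<a_2<a_3$. Let $\phi(n)=\mu(\bigcap_iT^{-a_in}A)$ and $\eta=\epsilon/(\ell+6)$. Choose a $2$-step nilsystem $(Y=G/\Gamma,\tau)$ that is a factor of $Z_2$, and a continuous $f\colon Y\to[0,1]$ with $\|f-\E(\one_A|Z_2)\|_{L^1}<\eta$.

Let $W\geq0$ be continuous with integral $1$ on the Kronecker factor $(Z,\theta)$ of $Y$. The uniform averages of $W(n\theta)$ tend to $1$. By \eqref{eq:HK}, the lower limit of the uniform averages of $W(n\theta)\phi(n)$ is at least $J(W)-4\eta$, where $J(W)$ is the integral of \eqref{eq:Zi} over $y\in Y$.

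As the support of $W$ shrinks to $0$, the measures with density $W\circ\pi$ converge weakly to the Haar measure of the fiber $G_2\Gamma$. Writing the torus $G_2$ additively, we see that $J(W)$ tends to
\[
\int_Y\int_{G_2}\int_{G_2}\prod_if\Big(\big(a_it+\tbinom{a_i}2s\big)\cdot y\Big)\,dt\,ds\,dy=\int_Y\Lambda(f_y)\,dy,
\]
where $f_y(h)=f(h\cdot y)$ for $h\in G_2$. The equality holds because the measure on $Y$ is $G_2$-invariant and $(h,t,s)\mapsto(h+a_it+\binom{a_i}2s)_i$ maps $\T^3$ onto $H$. By Proposition~\ref{prop:torus} and Jensen's inequality,
\[
\int_Y\Lambda(f_y)\,dy\ge\Big(\int_Yf\Big)^\ell\ge\mu(A)^\ell-\ell\eta.
\]
For a suitable $W$, the uniform averages of $W(n\theta)\phi(n)$ thus have lower limit at least $\mu(A)^\ell-(\ell+5)\eta>\mu(A)^\ell-\epsilon$. So $\phi\le\mu(A)^\ell-\epsilon$ cannot hold on arbitrarily long intervals.
\end{proof}

\subsection{Lack of recurrence below the exponent $\ell(\ba)$}
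In the skew product of Theorem~\ref{thm:quadratic}, a function $f(y)$ has correlation $\Lambda_{n^2\beta}(f)$ along $\ba$ at each time $n\ne0$. We must therefore turn a bound for the average $\Lambda(f)$ into a bound for every $s$, without loss in the exponent. We average over many shears of a tensor power of $f$, and use a Behrend set for those $s$ that the shears do not spread out. A second Behrend set, on a separate circle, keeps different shears from interacting. Averaging over dilates serves a similar purpose in \cite[Section 2]{SSZ}.

We use two elementary reductions. First, $|\Lambda_s(f)-\Lambda_s(f')|\le4\|f-f'\|_{L^1}$. So convolution with a Fej\'er kernel replaces $f$ by a $[0,1]$-valued trigonometric polynomial with the same integral, while changing the $\Lambda_s(f)$ by a uniformly small amount. Second, let $f$ be a trigonometric polynomial on $\T^m$ and put $\iota(y)=(y,Ry,\dots,R^{m-1}y)$. For large $R\in\N$,
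\begin{equation}\label{eq:pull}
\int f\circ\iota=\int f,\qquad\Lambda_s(f\circ\iota)=\Lambda_{\iota(s)}(f),\qquad\Lambda(f\circ\iota)=\Lambda(f).
\end{equation}
Indeed, the Fourier expansions of these quantities involve finitely many integer vectors, and for large $R$ none of the nonzero ones is orthogonal to $(1,R,\dots,R^{m-1})$.

\begin{proposition}\label{prop:family}
Let $3<\ell<\ell(\ba)$. There are $\eta,\gamma\in(0,1)$ with $\eta<\gamma^\ell$ for which the following holds. For every large $m$ there are $L'\in\N$, a set $S\subset S_{L'}$ and trigonometric polynomials $F_u\colon\T\to[0,1]$, $u\in S$, such that
\[
\lambda_{L'}\sum_{u\in S}\int F_u\ge\gamma^m
\qquad\text{and}\qquad
\frac1{|S|}\sum_{u\in S}\Lambda_s(F_u)\le2\eta^m\quad\text{for all }s\in\T.
\]
\end{proposition}

\begin{proof}
\emph{The parameters.} By Proposition~\ref{prop:torus} and smoothing, there are a $[0,1]$-valued trigonometric polynomial $f_0$ and a number $\eta_0$ with $\Lambda(f_0)<\eta_0<(\int f_0)^\ell$. Let $f$ be $f_0^{\otimes b}$, pulled back to $\T$ by \eqref{eq:pull}. With $K$ from Lemma~\ref{lem:Beh}(c), put
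\[
\alpha=\int f,\qquad\eta=\eta_0^b,\qquad\gamma=\alpha\exp\big(-2K\sqrt{\log(1/\eta)}\big).
\]
The quantity $\log(\alpha^\ell/\eta)$ grows linearly in $b$, while $\sqrt{\log(1/\eta)}$ grows like $\sqrt b$. So we can fix $b$ with $\Lambda(f)<\eta<\gamma^\ell$.

\emph{The shears.} Write $\Lambda_\sigma(f)=\Lambda(f)+\sum_{0<|r|\le Q}c_re(r\sigma)$. Let $L=\lceil\eta^{-m}\rceil$ and $J=C'L$, where the integer $C'$ will be chosen independently of $m$. For $\bk\in[J]^m$ define, on $\T^{m+1}$,
\[
G_\bk(y_0,\dots,y_m)=\one_{B_L}(Q!\,y_0)\prod_{j=1}^mf(y_j+k_jy_0).
\]
This is a tensor product composed with a surjective endomorphism. Hence $\int G_\bk=|B_L|\alpha^m$, and for $\bs=(s_0,\dots,s_m)$,
\begin{equation}\label{eq:product}
\Lambda_\bs(G_\bk)=\Lambda_{Q!s_0}(\one_{B_L})\prod_{j=1}^m\Lambda_{s_j+k_js_0}(f).
\end{equation}
All the factors lie in $[0,1]$. We claim that
\begin{equation}\label{eq:claim}
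J^{-m}\sum_\bk\Lambda_\bs(G_\bk)\le\eta^m\qquad\text{for every }\bs\in\T^{m+1}.
\end{equation}

At the points $y+a_it+a_i^2\sigma$, the form \eqref{eq:three} with indices $0,1,2$ takes the value $\Delta\sigma$, where $\Delta$ is a nonzero integer depending only on $\ba$. Put $\sigma=Q!s_0$, and suppose first that $\|\Delta\sigma\|\le C\lambda_L$. If the first three of these points lie in $B_L$, then by Lemma~\ref{lem:Beh}(d) they lie in one interval. The difference of the first two is uniformly distributed as $t$ varies. So $\Lambda_\sigma(\one_{B_L})\le2\lambda_L\le\eta^m$, and \eqref{eq:claim} follows.

Now suppose that $\|\Delta\sigma\|>C\lambda_L$. Then $\|rs_0\|>(4C|\Delta|Q!L)^{-1}$ for $0<|r|\le Q$. For every $s\in\T$, summing geometric series gives
\[
\frac1J\sum_{k\in[J]}\Lambda_{s+ks_0}(f)
\le\Lambda(f)+\sum_{0<|r|\le Q}\frac{|c_r|}{2J\|rs_0\|}
\le\Lambda(f)+\frac{2C|\Delta|Q!}{C'}\sum_{0<|r|\le Q}|c_r|.
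\]
Choose $C'$ so that the right side is at most $\eta$. The average of \eqref{eq:product} over $\bk$ factors over $j$, and \eqref{eq:claim} follows in this case too.

Smoothing the $G_\bk$, and applying \eqref{eq:pull} with one $R$ for all $\bk$, gives trigonometric polynomials $\tilde G_\bk\colon\T\to[0,1]$. They have the same integrals, and $J^{-m}\sum_\bk\Lambda_s(\tilde G_\bk)\le2\eta^m$ for all $s\in\T$.

\emph{The index set.} Let $L'=J^{2m}$. For large $m$ we have $|S_{L'}|\ge J^m$. So some $S\subset S_{L'}$ has size divisible by $J^m$ and at least $|S_{L'}|/2$. Let $(F_u)_{u\in S}$ list each $\tilde G_\bk$ equally often. This gives the second assertion. For the first,
\[
\lambda_{L'}\sum_{u\in S}\int F_u\ge\tfrac12|B_{L'}||B_L|\alpha^m
\ge\tfrac12\alpha^m\exp\big(-K\sqrt{\log L'}-K\sqrt{\log L}\big).
\]
Here $\log L'=2m^2\log(1/\eta)+O(m)$ and $\log L=O(m)$. Since $\sqrt2<2$, the right side is at least $\gamma^m$ for large $m$.
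\end{proof}

In the next two proofs we may assume $\ell>3$. Given a small $\delta$, we apply Proposition~\ref{prop:family} with the $m$ for which $\gamma^{m+1}<\delta\le\gamma^m$. Since $\eta<\gamma^\ell$, we have $2\eta^m\le\delta^\ell$ once $\delta$ is small enough.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(ii)]
Let $1,\beta,\beta'$ be rationally independent. On $\T^3\times[0,1]^\Z$, with the product of Lebesgue measures, define
\[
T\big(x,y,z,(\omega_j)_j\big)=\big(x+\beta,\ y+2x+\beta,\ z+\beta',\ (\omega_{j+1})_j\big).
\]
This is the product of a totally ergodic affine system and a Bernoulli shift, so it is totally ergodic. With the intervals $I_u$ taken at scale $L'$, the set
\[
A=\bigcup_{u\in S}\{(x,y,z,\omega)\colon z\in I_u,\ \omega_0<F_u(y)\}
\]
has measure at least $\gamma^m\ge\delta$.

Fix $n\ne0$. For a point of $\bigcap_iT^{-a_in}A$, the forms \eqref{eq:three} vanish at $(z+a_in\beta')_i$. By Lemma~\ref{lem:Beh}(d), these four numbers lie in the same $I_u$. The corresponding second coordinates are $y+a_i(2nx)+a_i^2n^2\beta$, and $(y,2nx)$ is uniformly distributed in $\T^2$. The variables $\omega_{a_in}$ are independent. Hence
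\[
\mu\Big(\bigcap_iT^{-a_in}A\Big)\le\lambda_{L'}\sum_{u\in S}\Lambda_{n^2\beta}(F_u)\le2\eta^m\le\delta^\ell.
\]
Finally, pass to a subset of $A$ of measure $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Choose a prime $p\le N/(CL')$ with $p\sim N/(CL')$. The blocks $Cpu+[p]$, $u\in S$, lie in $[N]$. Form $E$ by keeping each $x$ in the block of $u$ independently with probability $F_u(x^2/p)$.

Suppose $n\ne0$ and $x+a_in$ lies in the block of $u_i$ for each $i$. The forms \eqref{eq:three} then have absolute value less than $1$ at $(u_i)$, so they vanish. Thus the $u_i$ coincide, and $|n|<p$. For a fixed trigonometric polynomial $F$ and $0<|n|<p$,
\[
\frac1p\sum_{x\in[p]}\prod_iF\Big(\frac{(x+a_in)^2}p\Big)=\Lambda_{n^2/p}(F)+O_F(p^{-1/2}).
\]
Indeed, by the estimate for Gauss sums, a frequency vector $(k_i)$ contributes $O(p^{-1/2})$ unless $\sum k_i=\sum k_ia_i=0$. So, uniformly in $n\ne0$, the expected number of patterns with difference $n$ is at most
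\[
p|S|(2\eta^m+o(1))\le(\delta^\ell/2+o(1))N.
\]
Similarly $\E|E|=(1+o(1))p\sum_u\int F_u\ge2\delta N$ for large $N$. Each random choice changes each count by at most $4$. By McDiarmid's inequality and a union bound over $n$, with high probability all the counts and $|E|$ are within $N^{2/3}$ of their means.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:values}}\label{ss:values}
The first assertion is a consequence of Ruzsa's parabola construction \cite[Theorem 7.3]{Ru}. We recall the argument in our notation.

\begin{lemma}[Ruzsa]\label{lem:Ruzsa}
We have $\rho(\ba)\ge1/2$, and hence $\ell(\ba)\ge5$.
\end{lemma}

\begin{proof}
Put $\sigma=\sum a_i$ and $b_i=2a_i^2-\sigma a_i$. The $b_i$ are distinct, because $b_i-b_j=(a_i-a_j)(2a_i+2a_j-\sigma)$. Take $C$ large in terms of $\ba$, a large prime $p$, and $L=\lfloor p/C\rfloor$. Consider the set $\{(x,x^2\bmod p)\colon x\in S_L\}\subset[p]^2$.

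For a solution of \eqref{eq:main} in this set, the first coordinates can be written in $\mathbb F_p$ as $x_i=y+a_it+a_i^2s$. Since $\sum v_ia_i^3=V$ and $\sum v_ia_i^4=\sigma V$, the second coordinates give
\[
0=\sum v_ix_i^2=Vs(2t+\sigma s).
\]
So either $x_i=y+a_it$ for all $i$, or $x_i=y+b_is/2$ for all $i$. The forms \eqref{eq:three}, built from $(a_i)$ or from $(b_i)$, then vanish at $(x_i)$ modulo $p$, and hence in $\Z$. This forces the $x_i$ to coincide. By Lemma~\ref{lem:Beh}(a), $r_\ba(C^2p^2)\ge|S_L|=p^{1-o(1)}$.
\end{proof}

Ruzsa \cite[Theorem 7.5]{Ru} obtained large solution-free sets for special equations that are congruent to a convex one. For the second assertion, we make a generic equation imitate $D^2$ convex equations at once, at the cost of only $2D$ constraints.

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:values}]
We may assume $\ell>3$. Fix an integer $D>2\ell$ and use Lemma~\ref{lem:Beh} with $C=4D+2$. Regarding $v_1,v_2,v_3$ as variables, define for $1\le j,k\le D$
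\[
P=\prod_{j=1}^D(v_1-jv_3),\quad Q=\prod_{k=1}^D(v_2-kv_3),\quad P_j=\frac P{v_1-jv_3},\quad Q_k=\frac Q{v_2-kv_3}.
\]
Let $\bh$ be the vector of the $D^2+2D$ homogeneous polynomials $h_{jk}=v_3P_jQ_k$, $PQ_k$ and $P_jQ$, all of degree $2D-1$. They are linearly independent. Indeed, at $v_3=1$ the families $\{P,P_1,\dots,P_D\}$ and $\{Q,Q_1,\dots,Q_D\}$ are bases of the polynomials of degree at most $D$ in $v_1$ and in $v_2$.

With $\lambda=\lambda_L$, consider the subsets
\[
U=B_L^{D^2}\times[-\lambda,\lambda]^{2D},\qquad U'=[-\lambda,\lambda]^{D^2}\times\T^{2D}
\]
of $\T^{D^2+2D}$. We have $|U|=L^{-2D-o(1)}$ and $|U'|\le L^{-D^2}$. Fix $L$ so large that $2|U'|<(|U|/2)^\ell$. Approximating $\one_U$ from below and $\one_{U'}$ from above by trigonometric polynomials, we find $R$ with the following property. If an integer vector $\bh^*$ is orthogonal to no nonzero integer vector with entries in $[-R,R]$, then
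\begin{equation}\label{eq:equi}
|\{y\in\T\colon y\bh^*\in U\}|\ge|U|/2,\qquad|\{y\in\T\colon y\bh^*\in U'\}|\le2|U'|.
\end{equation}

Let $\Psi(v_1,v_2,v_3)$ be the product of the inner products of $\bh$ with all these nonzero vectors. It is a nonzero homogeneous polynomial. Each $v_i(\ba)$ is a polynomial in $\ba$, and we put $\Phi_\ell(\ba)=\Psi(v(\ba))$.

To see that $\Phi_\ell\ne0$, choose $v^*\in\C^4$ with sum zero, satisfying \eqref{eq:genus} and $\Psi(v_1^*,v_2^*,v_3^*)\ne0$. A line and a conic in the complex projective plane meet. So there is a nonzero $\ba\in\C^4$ with $a_0=0$ and $\sum v_i^*a_i=\sum v_i^*a_i^2=0$. If $\ba$ took only two or three values, the Vandermonde determinant would force a proper subsum of $v^*$ to vanish. Thus the $a_i$ are distinct, $v(\ba)$ is a nonzero multiple of $v^*$, and $\Phi_\ell(\ba)\ne0$.

Now let $\ba$ be an integer pattern with $\Phi_\ell(\ba)\ne0$. Evaluate $\bh$ at $v(\ba)$, and put $E=\{y\in\T\colon y\bh\in U\}$. Let $(y_i)\in H\cap E^4$. Multiplying $\sum_{i=1}^3v_i(y_i-y_0)=0$ by $P_jQ_k$ gives
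\[
jh_{jk}y_1+kh_{jk}y_2+h_{jk}y_3-(j+k+1)h_{jk}y_0=-PQ_k(y_1-y_0)-P_jQ(y_2-y_0).
\]
The right side has norm at most $4\lambda\le C\lambda$. The left side is a convex $C$-form in the points $h_{jk}y_i\in B_L$. By Lemma~\ref{lem:Beh}(d), $\|h_{jk}(y_1-y_0)\|\le\lambda$ for all $j,k$, which says that $(y_1-y_0)\bh\in U'$. Since $y_1-y_0$ is uniformly distributed, \eqref{eq:equi} gives
\[
\Lambda(\one_E)\le2|U'|<(|U|/2)^\ell\le|E|^\ell.
\]
By Proposition~\ref{prop:torus}, $\ell(\ba)>\ell$. Finally, a nonzero polynomial has $O(N^3)$ zeros in $[N]^4$.
\end{proof}

\section{Optimal recurrence along $\{n,2n,n^2\}$ and related families}\label{s5}

In the skew product, the second difference of the vertical coordinates at times $0,n,2n$ is twice the horizontal displacement at time $n^2$. This resembles a skew corner $(x,y)$, $(x,y+d)$, $(x+d,y')$. Beker \cite{Bek} avoids skew corners by fixing the norm of the first digit vector and its inner product with the second. We use his two constraints and also fix the norm of the second vector.

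\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Put $n_0=0$, $n_1=bt$, $n_2=ct$ and $n_3=kt^2+rt$, and let
\[
(x_i,y_i)=T^{n_i}(x,y)=(x+n_i\beta,\ y+2n_ix+n_i^2\beta).
\]
The integers $n_i$ satisfy $cn_1=bn_2$ and $k(cn_1^2-bn_2^2)=c(b-c)(bn_3-rn_1)$, both sides of the latter being $kbc(b-c)t^2$. Therefore, in $\T$,
\begin{align}
c(x_1-x_0)-b(x_2-x_0)&=0,\label{eq:q1}\\
k\big[c(y_1-y_0)-b(y_2-y_0)\big]&=c(b-c)\big[b(x_3-x_0)-r(x_1-x_0)\big].\label{eq:q2}
\end{align}
Choose $C$, depending only on $b,c,k,r$, so that both relations are given by $C$-forms.

Let $d\in\N$, $M=2^d$ and $L=(CM)^d$. By the pigeonhole principle, there is a set $\Omega\subset[M]^d\times[M]^d$ with $|\Omega|\ge M^{2d}/(dM^2)^3$ on which each of
\[
\langle u,u\rangle,\qquad\langle u,w\rangle,\qquad\langle w,w\rangle\qquad\big((u,w)\in\Omega\big)
\]
is constant. Put $A=\bigcup_{(u,w)\in\Omega}I_{\bar u}\times I_{\bar w}$. For a constant $K'$ depending only on $C$,
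\[
\mu(A)=|\Omega|\lambda_L^2\ge\big(16\,C^{2d+4}d^3M^6\big)^{-1}\ge e^{-K'd}.
\]

Suppose that $(x_i,y_i)\in I_{\bar u_i}\times I_{\bar w_i}$ with $(u_i,w_i)\in\Omega$ for $i=0,\dots,3$. By Lemma~\ref{lem:Beh}(a) and (b), relations \eqref{eq:q1} and \eqref{eq:q2} hold in $\Z^d$ with $u_i,w_i$ in place of $x_i,y_i$. The form in \eqref{eq:q1} is convex, since its three coefficients $b-c$, $c$, $-b$ are nonzero and sum to zero. So $u_0=u_1=u_2$, and \eqref{eq:q2} becomes
\begin{equation}\label{eq:q3}
k\big[c(w_1-w_0)-b(w_2-w_0)\big]=bc(b-c)(u_3-u_0).
\end{equation}
The vectors $w_0,w_1,w_2$ have the same inner product with $u_0$, so the left side is orthogonal to $u_0$. Hence $u_3-u_0$ is orthogonal to $u_0$. As $u_3$ and $u_0$ have the same norm, $u_3=u_0$. Now \eqref{eq:q3} says that a convex form vanishes at $w_0,w_1,w_2$, which lie on a sphere. Thus $w_0=w_1$, and
\[
\|2n_1x+n_1^2\beta\|=\|y_1-y_0\|<\lambda_L.
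\]
Since $n_1\ne0$, the set of such $x$ has measure $2\lambda_L$. We conclude that
\[
\mu\Big(\bigcap_iT^{-n_i}A\Big)\le2\lambda_L\le2^{-d^2}.
\]

Given a small $\delta$, take $d=\lfloor\log(1/\delta)/K'\rfloor$. Then $\mu(A)\ge\delta$, and $2^{-d^2}\le\delta^{\kappa\log(1/\delta)}$ with $\kappa=(\log2)/(2K')^2$. Any subset of $A$ of measure $\delta$ has the required property.
\end{proof}

\end{document}
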